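\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cmO}{\hat{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Nekrasov functions and Borel sums of BS periods\\ in pure $SU(N)$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mironov--Morozov conjecture relates the Nekrasov function at $\e_2=0$ to the Bohr--Sommerfeld (BS) periods of the quantum Seiberg--Witten curve, as formal series in $\hbar$. We prove that this relation holds between analytic functions, with no exponentially small corrections. For every $N$ and every smooth curve of the pure theory with real branch points, the $A$-periods and the instanton free energy are Borel summable along the ray of the $W$-bosons, and their sums are those given by instanton counting. The mean of the two lateral Borel sums of a $B$-period equals the corresponding derivative of the Nekrasov function. The conjecture to all orders in $\hbar$ and $\Lambda$ follows. We also find, in closed form and to all orders, the differential operator that maps classical periods to quantum ones.
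\end{abstract}

\section{Introduction}

The quantum periods of a Seiberg--Witten (SW) curve can be computed in two ways. The WKB method gives formal series in $\hbar$ whose coefficients are exact in the scale $\Lambda$. Instanton counting \cite{Nek} gives series in $\Lambda^{2N}$ whose coefficients are exact in $\hbar$. Building on \cite{GKMMM,NS}, Mironov and Morozov \cite{MM1,MM2} conjectured that the two agree when expanded in both parameters. For pure $SU(N)$ theory, Popolitov \cite{Pop} verified this through order $\hbar^6$, at zero instanton number for all $N$ and at low instanton numbers for $N\le 4$. He computed to the same order the operator $\cmO$ that produces quantum periods from classical ones, and asked for the structure of its coefficients.

The side that is exact in $\hbar$ is now well understood. The Baxter equation was derived from the instanton sum in \cite{Pog,FMPR,NPS}; see also \cite{qq}. Kozlowski and Teschner \cite{KT} expressed Gutzwiller's quantization conditions for the Toda chain \cite{Gutz} through a Yang--Yang function, which is the $\e_2\to0$ limit of the Nekrasov function \cite{NS,MY}. Baerman, Ravazzini and Teschner \cite{BRT} proved for all $N$ that this function generates the monodromy data of the associated differential equation of order $N$.

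These results do not say whether the WKB series can be summed, or what their sums are. The expected answer is that Borel summation in a critical direction, with a median prescription, reproduces instanton counting \cite{HK,HN}. For $N=2$ one has the exact WKB theory of second order equations (see \cite{IN}), and the two resummations were compared in \cite{GGM}. For $N\ge3$ the statement has, to our knowledge, remained a conjecture. Numerical evidence for the expected asymptotics in pure $SU(3)$ theory is given in \cite{Yan}.

\bigskip

We prove this statement for pure $SU(N)$ theory and every $N$ (Theorem \ref{main}). It holds on the whole chamber of curves with real branch points, and $\Lambda$ need not be small. The proof uses no Stokes graphs. It rests on a resolvent bound for a tridiagonal matrix, which survives when $\hbar\to0$ tangentially to the line carrying the poles of the Nekrasov function. We also answer the question of \cite{Pop} by giving $\cmO$ to all orders (Theorem \ref{operator}).

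\section{Outline}

\paragraph{Periods.}
Let $K(p)=\prod_{j=1}^N(p-\lambda_j)$ with $N\ge2$, and put $g=\Lambda^N$, $q=g^2$. We do not impose $\sum\lambda_j=0$, which can be arranged by shifting $p$. The SW curve is
\begin{equation}
\Sigma:\qquad K(p)=2g\cosh x=y+q/y,\qquad y=ge^x .
\end{equation}
The quantum differential $P\,dx$, with $P=p+\sum_{k\ge1}\hbar^kP_k$, is defined by
\begin{equation}\label{ode}
\big(K(-\hbar\p_x)-2g\cosh x\big)\,\psi=0,\qquad \psi=\exp\Big(-\frac1\hbar\int^xP\,dx\Big).
\end{equation}
The substitution $x=-i(\phi+\pi)$ gives the equation of \cite{MM2,Pop} with $\gamma=2g$. The form $P_1dx=\frac12d\log K'(p)$ contributes only a Maslov index. As usual we omit it and set
\[
\Pi_C=\Pi^0_C+\sum_{k\ge2}\hbar^k\oint_CP_k\,dx,\qquad \Pi^0_C=\oint_Cp\,dx .
\]

The \emph{real chamber} $\mR$ consists of the pairs $(K,g)$ such that $K$ is real, $g>0$, and $K^2-4q$ has $2N$ distinct real roots. The set $K^{-1}([-2g,2g])$ is then a union of real \emph{bands} $I_1<\dots<I_N$, with $\lambda_j\in I_j$, separated by \emph{gaps}. The first sheet of $\Sigma$ is $|y|>g$. The cycle $A_j$ goes counterclockwise around $I_j$ on the first sheet. The cycle $B_j$, $1\le j<N$, lies over a thin clockwise loop around the gap between $I_j$ and $I_{j+1}$, with its lower half on the first sheet. We write $a^0_j=\Pi^0_{A_j}/2\pi i$. This is the mean of $p$ over $I_j$ with respect to $|dx|$, so it lies in the interior of $I_j$.

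\paragraph{The Nekrasov function.}
We put $\mF=\mF_{pert}+\mF_{inst}$, where
\begin{align}
\mF_{inst}(a,\hbar,q)&=-\lim_{\e_2\to0}\e_1\e_2\log Z_{inst}\big|_{\e_1=\hbar},\\
\frac{\p\mF_{pert}}{\p a_j}&=-\sum_{k\ne j}\Big[2a_{jk}\Big(\log\frac{|a_{jk}|}{\Lambda}-1\Big)+\hbar\,\mu\Big(\frac{a_{jk}}\hbar\Big)-\hbar\,\mu\Big(-\frac{a_{jk}}\hbar\Big)\Big].\label{pert}
\end{align}
The sum $Z_{inst}$ is recalled in Section 4, and the limit is taken in each order in $q$. Here $a_{jk}=a_j-a_k$, the symbol $|a_{jk}|$ stands for $\sgn(j-k)\,a_{jk}$, and
\[
\mu(z)=\log\Gamma(1+z)-(z+\tfrac12)\log z+z-\tfrac12\log2\pi\ \sim\ \sum_{m\ge1}\frac{B_{2m}\,z^{1-2m}}{2m(2m-1)}
\]
is Binet's function on $\mathbb C\setminus(-\infty,0]$. Our $\mF$ is half of the function used in \cite{Pop}, with the scale under the logarithm fixed to be $(\gamma/2)^{1/N}$.

\paragraph{Borel sums.}
Write $\hbar=is$, so that $s>0$ is the physical Planck constant of the Toda chain, and let
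\[
D_R=\{\hbar:\ \Re(1/s)>R\}=\{\hbar:\ \Im\hbar>R|\hbar|^2\}.
\]
A series $\varphi=\sum\varphi_k\hbar^k$ is \emph{Borel summable} if $\hat\varphi(\zeta)=\sum_{k\ge1}i^k\varphi_k\zeta^{k-1}/(k-1)!$ converges near $0$ and continues, with at most exponential growth, to a half-strip around $[0,\infty)$. Its sum is $\mS\varphi=\varphi_0+\int_0^\infty e^{-\zeta/s}\hat\varphi\,d\zeta$. The \emph{lateral sums} $\mS_\pm\varphi$ are defined by continuing and integrating along the paths $0\to\pm i\eta\to\pm i\eta+\infty$, with $\eta>0$ small.

\begin{theorem}\label{main}
Let $(K,g)\in\mR$. There are $R,c>0$ such that the following holds for $\hbar\in D_R$.
\begin{enumerate}
\item[(i)] For $|a-a^0|<c|\hbar|$, the instanton series $\mF_{inst}(a,\hbar,\cdot)$ converges near $0$ and continues analytically along $[0,q]$. So does each coefficient $\mF_k(a,\cdot)$ of its expansion in $\hbar$. The series $\sum_k\mF_k(a^0,q)\hbar^k$ is Borel summable, with sum $\mF_{inst}(a^0,\hbar,q)$.
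\item[(ii)] The series $\Pi_{A_j}$ are Borel summable. The sums $a_j(\hbar)=\mS\Pi_{A_j}/2\pi i$ are the continuations along $[0,q]$ of the convergent $q$-series \eqref{aq} below. They satisfy the Matone relation
\[
\tfrac12\sum_j\big(\lambda_j^2-a_j(\hbar)^2\big)=(q\p_q\mF_{inst})\big(a(\hbar),\hbar,q\big).
\]
\item[(iii)] The series $\Pi_{B_j}$ have both lateral sums, and
\begin{equation}\label{exact}
\boxed{\ \frac{\mS_++\mS_-}2\,\Pi_{B_j}=\Big(\frac{\p\mF}{\p a_j}-\frac{\p\mF}{\p a_{j+1}}\Big)\Big|_{a=\mS\Pi_A/2\pi i}\ }
\end{equation}
With the summations removed, \eqref{exact} is an identity of formal series in $\hbar$.
\end{enumerate}
\end{theorem}

Expanding the last statement in $q$ gives the conjecture of \cite{MM2,Pop} for all $N$ and to all orders.

\paragraph{The operator.}
Following \cite{Pop}, let $\D_r$ be the vector field on the coefficients of $K$ defined by $\D_rK=K^{(r)}$. These fields commute. Take independent uniform points $t_1,t_1',\dots,t_n,t_n'$ on $\mathbb R/\Z$ and form the random step function
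\[
X(t)=\sum_{k=1}^n\big(\{t-t_k'\}-\{t-t_k\}\big),
\]
where $\{\cdot\}$ is the fractional part. Define random variables $\kappa_r$ by $\log\int_0^1e^{zX(t)}dt=\sum_{r\ge2}\kappa_rz^r/r!$, and write $\E_n$ for the expectation.

\begin{theorem}\label{operator}
For every smooth curve $\Sigma$, real or not, and every cycle $C$, one has $\Pi_C=\cmO\,\Pi_C^0$, where
\begin{equation}\label{O}
\boxed{\ \cmO=\E_n\exp\Big(\sum_{r\ge2}\frac{\hbar^r\kappa_r}{r!}\,\D_r\Big)\Big|_{n=q\p_q}\ }
\end{equation}
Only even powers of $\hbar$ occur. The coefficient of $\hbar^{2k}$ is a polynomial in $n$ of degree at most $k$, so the substitution $n=q\p_q$ makes sense.
\end{theorem}

\bigskip

Section 3 treats the periods and proves Theorem \ref{operator}. Section 4 derives the identities we need from the instanton sum. Section 5 contains the estimates and the proof of Theorem \ref{main}.

\section{Seiberg--Witten side}

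\subsection{Passing to the Baxter equation}

The Fourier transform of \eqref{ode} is the Baxter equation
\begin{equation}\label{baxter}
g\,Q(p+\hbar)+g\,Q(p-\hbar)=K(p)Q(p).
\end{equation}
Near a point of $\Sigma$ where $dp/dx\neq0,\infty$, the formal stationary phase expansion of $\int e^{px/\hbar}\psi\,dx$ gives a formal solution $Q=e^S$. Up to a constant,
\begin{equation}\label{stat}
\hbar S=px-\int^xP\,dx+\frac\hbar2\log\frac{dx}{dp}+\sum_{k\ge2}\hbar^kb_k .
\end{equation}
Here $x=x(p)$, and $b_k$ is a polynomial in $dx/dp$, the $P_l$ and their derivatives. In particular, $b_k$ is a meromorphic function on $\Sigma$.

The series $\hat Y=g\,e^{S(p+\hbar)-S(p)}$ is the unique solution $\hat Y=y+O(\hbar)$ of $\hat Y(p)+q/\hat Y(p-\hbar)=K(p)$, and
\begin{equation}\label{dS}
\hbar\,dS=\Big(\frac{\hbar\p_p}{e^{\hbar\p_p}-1}\log\frac{\hat Y}g\Big)dp .
\end{equation}
The coefficients of \eqref{dS} have poles only where $y^2=q$, and the forms $P_kdx$ only where $K'=0$. These sets are disjoint on a smooth curve. By \eqref{stat}, the forms $P_kdx$ with $k\ge2$ therefore have no residues, so $\Pi_C$ depends only on the class of $C$ in $H_1(\Sigma)$.

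Comparing \eqref{stat} with \eqref{dS}, we get
\begin{equation}\label{periods}
\frac{\Pi_{A_j}}{2\pi i}=\lambda_j-\frac1{2\pi i}\oint_{A_j}\log\frac{\hat Y}K\,dp,
\qquad\quad
\oint_{B_j}dS=-\frac{\Pi_{B_j}}\hbar\pm\pi i .
\end{equation}
Indeed, in order $\hbar^0$ this is integration by parts, since $\log(y/K)$ is single-valued on $A_j$ and $x$ on $B_j$. In orders $k\ge2$ the forms differ by exact ones. In first order, $\hbar\,dS$ contributes $-\frac12d\log\sinh x$, whose $B_j$-period is $\pm\pi i$. The first order term of $\log\hat Y\,dp$ is $-\frac12d\log(1-q/y^2)$, which is exact on the first sheet.

\subsection{Solution in powers of $q$}

Suppose $\hbar\neq0$ and $\lambda_j-\lambda_k\notin\hbar\Z$ for $j\ne k$. Define two continued fractions and two auxiliary functions by
\begin{gather}
Y_\pm(p)=K(p)-\frac q{Y_\pm(p\pm\hbar)},\qquad U(p)=1-\frac q{Y_-(p)Y_+(p+\hbar)},\label{cf}\\
\Delta(p)=K(p)-\frac q{Y_-(p-\hbar)}-\frac q{Y_+(p+\hbar)}=Y_-(p)U(p)=Y_+(p)U(p-\hbar).\label{Delta}
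\end{gather}
For now they are power series in $q$ with coefficients rational in $p$. All poles lie at the points $\lambda_j+n\hbar$, and we call $n$ the \emph{level} of such a point. The coefficients of $\log U$ vanish at infinity. Splitting them into partial fractions, write $\log U=-f-h$, where $h$ has poles at levels $n\ge0$ and $f$ at levels $n\le-1$. By \eqref{Delta},
\begin{equation}\label{fact}
A(p):=Y_-(p)\,e^{h(p-\hbar)-h(p)}=Y_+(p)\,e^{f(p)-f(p-\hbar)}=\Delta(p)\,e^{f(p)+h(p-\hbar)} .
\end{equation}
The first expression is regular at negative levels, the second at positive levels, and the third at level $0$. Hence $A$ is a monic polynomial, $A=\prod(p-a_j)$, with $a_j=\lambda_j+O(q)$. The residues of $h(p)-h(p-\hbar)$ on $\lambda_j+\hbar\Z$ add up to zero, so
\begin{equation}\label{aq}
a_j=\lambda_j-\sum_{n\ge0}\ \Res_{p=\lambda_j+n\hbar}\log\frac{Y_-(p)}{K(p)} .
\end{equation}
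In each order in $q$ the sum is finite, and for small $\hbar$ it is an integral over a fixed circle around $\lambda_j$. By \eqref{periods}, the series \eqref{aq} and $\Pi_{A_j}/2\pi i$ have the same double expansion in $q$ and $\hbar$.

For numerical $q$, the continued fractions converge to meromorphic functions,
\[
Y_\pm(p)=K(p)\frac{v_\pm(p\mp\hbar)}{v_\pm(p)},\qquad
v_\pm(p)=\sum_{l\ge0}\ \sum_{\substack{n_1\ge1\\ n_{i+1}\ge n_i+2}}\ \prod_{i=1}^l\frac{-q}{K(p\pm n_i\hbar)K(p\pm(n_i+1)\hbar)} .
\]
The series $v_\pm$ converge absolutely for every $q$. They give Gutzwiller's solutions of \eqref{baxter} \cite{Gutz,KT}. For $\hbar=is$, $s>0$, these are
\begin{equation}\label{Q}
Q_\pm(p)=\Big(\frac g{(\pm\hbar)^N}\Big)^{\pm p/\hbar}\frac{v_\pm(p)}{\prod_k\Gamma\big(1\pm(p-\lambda_k)/\hbar\big)},\qquad\log(\pm\hbar)=\log s\pm\frac{i\pi}2 .
\end{equation}
The second factor is entire in $p$, $\lambda$ and $q$, and $Q_\pm(p\mp\hbar)/Q_\pm(p)=Y_\pm(p)/g$.

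\subsection{The differential operator to all orders}

We prove Theorem \ref{operator}. The coefficient of $\hbar^d$ in \eqref{O} is a combination of integrated moments $\E_n[X(\tau_1)\cdots X(\tau_d)]$. Now $X$ is a sum of $n$ independent, identically distributed terms, each symmetric under a change of sign. So these moments vanish for odd $d$, and for even $d$ they are polynomials in $n$ of degree at most $d/2$.

\paragraph{$A$-cycles.}
We first write $a_j$ as a sum over closed walks. For quantum mirror curves, sums of this kind appear in \cite{Gan,GRZZ,CGG}. Let $\ell=1-g\p_g\log Y_-$. Differentiating \eqref{cf} gives $Y_-(p)\ell(p)-q\ell(p-\hbar)/Y_-(p-\hbar)=K(p)$. Dividing by $\Delta$ and using \eqref{Delta}, we get
\[
\frac{K(p)}{\Delta(p)}=\ell(p-\hbar)+\frac{\ell(p)}{U(p)}-\frac{\ell(p-\hbar)}{U(p-\hbar)} .
\]
Hence $g\p_ga_j=\frac1{2\pi i}\oint K\,dp/\Delta$. The function $1/\Delta$ is the $(0,0)$ entry of the inverse of the tridiagonal matrix with diagonal $K(p+n\hbar)$, $n\in\Z$, and off-diagonal entries $-g$. Its Neumann series gives
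\begin{equation}\label{walk}
a_j=\lambda_j+\sum_{n\ge1}\frac{q^n}{2n}\binom{2n}n\,\E_\sigma\oint\frac{dp}{2\pi i}\prod_{k=1}^{2n}\frac1{K(p+\hbar\sigma_k)} ,
\end{equation}
where $\sigma$ is a uniformly random walk from $0$ to $0$ with $2n$ steps $\pm1$.

Let $w$ be uniform on the simplex $w_k\ge0$, $\sum w_k=1$. By Feynman's formula, the product in \eqref{walk} is the mean of $\big(\sum_kw_kK(p+\hbar\sigma_k)\big)^{-2n}$. Shifting $p$, we may replace $\sigma_k$ by $\sigma_k-\sum_lw_l\sigma_l$.

Now list the $2n$ arcs on which $X$ is constant, starting from a randomly chosen jump. Their lengths are uniform on the simplex. The signs of the jumps are independent of the lengths and form a uniformly random closed walk, and $\int X=0$. So the sum above has the same law as
\[
\int_0^1K\big(p+\hbar X(t)\big)\,dt=\exp\Big(\sum_{r\ge2}\frac{\hbar^r\kappa_r}{r!}\,\p_p^r\Big)K(p).
\]
Substituting this polynomial for $K$ is the action of the exponential in \eqref{O}. Thus the $q^n$ term of \eqref{walk} is $\cmO$ applied to its value at $\hbar=0$. This proves the theorem for $C=A_j$ and small $g$.

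\paragraph{Other cycles.}
In each order in $\hbar$, the identity $\Pi_C=\cmO\Pi^0_C$ is linear in $C$ and is preserved by analytic continuation through smooth curves. Choose real $\lambda$'s with $\lambda_j$ and $\lambda_{j+1}$ so close that, as $g$ grows, the $j$-th gap closes strictly before the others. The vanishing cycle is $B_j$. By the Picard--Lefschetz formula, a loop around this value of $g$ sends $A_j$ to $A_j\pm B_j$, so the identity holds for $B_j$. The chamber $\mR$ is connected, the cycles $A_j,B_j$ generate $H_1(\Sigma)$, and the space of smooth curves is connected. \qed

\paragraph{The first three orders.}
Put $m=2n$, which is the operator $\D_\gamma$ of \cite{Pop}. The moments are elementary integrals of Bernoulli polynomials:
\begin{gather*}
\E\kappa_2=\frac m{12},\qquad\E\kappa_2^2=\frac{7m^2-2m}{720},\qquad\E\kappa_4=-\frac{m^2}{120},\qquad\E\kappa_6=\frac{m^3-m^2}{168},\\
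\E\kappa_2^3=\frac{31m^3-30m^2+8m}{20160},\quad\E\kappa_2\kappa_4=-\frac{15m^3-8m^2+4m}{10080},\quad\E\kappa_3^2=\frac{m(m+1)(m+2)}{5040}.
\end{gather*}
They reproduce the operator printed in \cite{Pop}, except that the term $(\D_3)^2(\D_\gamma)^2$ must have a plus sign. This sign can be checked at $n=1$. There $\kappa_3=\pm w(1-w)(1-2w)$ with $w$ uniform on $[0,1]$, so $\E\kappa_3^2=1/210$, whereas the minus sign would give $0$.

\subsection{Classical $A$-periods in the real chamber}

To reach all of $\mR$ from weak coupling we need the following path.

\begin{lemma}\label{path}
The Jacobian $\p a^0/\p K$ is invertible on $\mR$. For $(K,g)\in\mR$ there is an analytic path $K_t$, $0\le t\le g$, such that $K_g=K$, $K_0=\prod(p-a_j^0)$, $(K_t,t)\in\mR$ for $t>0$, and $a^0$ is constant. The bands of $(K_t,t)$ lie inside those of $(K,g)$.
\end{lemma}

\begin{proof}
The variation of $a_j^0$ is a nonzero multiple of $\int_{I_j}\delta(K/g)\,(4q-K^2)^{-1/2}dp$. So if a real variation preserves $a^0$, the polynomial $\delta(K/g)$ has a zero in each band. At fixed $g$ its degree is less than $N$, so it vanishes. This proves invertibility, which also holds at $g=0$, where $a^0=\lambda$.

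The path therefore exists for $t$ near $g$. Along it, $-t^2\p_t(K_t/t)=K_t-t\p_tK_t$ is monic of degree $N$ and has a zero in each band. Outside the bands it thus has the sign of $K_t$. So $|K_t(p)|/t$ grows there as $t$ decreases, and the bands shrink.

Consequently the roots of $K_t$ stay in the initial bands, and $|K_t(p)|/t\ge|K(p)|/g>2$ in the initial gaps. Any limit point of the path then lies in $\mR$, or has $t=0$ and distinct roots. By the implicit function theorem the path extends to $t=0$.
\end{proof}

\section{Nekrasov side}

Let $\vec k=(k_1,\dots,k_N)$ be a tuple of partitions, with row lengths $k_{\alpha i}$ and column lengths $\tilde k_{\alpha j}$. Put $\e=\e_1+\e_2$. Then $Z_{inst}=\sum q^{|\vec k|}Z_{\vec k}$, where
\begin{equation}\label{Z}
Z_{\vec k}=\prod_{\alpha,\beta}\prod_{(i,j)\in k_\alpha}\frac1{E(E-\e)},\qquad E=a_{\alpha\beta}+\e_1(i-\tilde k_{\beta j})+\e_2(k_{\alpha i}-j+1).
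\end{equation}
We write $\langle\cdot\rangle$ for the normalized average with weights $q^{|\vec k|}Z_{\vec k}$, and we use two standard facts.
\begin{itemize}
\item The linear forms $E$ and $\e-E$ are the exponents of the tangent character \cite{Nek,NY}
\[
T=e^{\e}W^*V+WV^*-(1-e^{\e_1})(1-e^{\e_2})VV^* .
\]
Here $W=\sum e^{a_\alpha}$, $V=\sum_\alpha\sum_{(i,j)\in k_\alpha}e^{a_\alpha+(i-1)\e_1+(j-1)\e_2}$, and $*$ reverses the exponents.
\item Let $A(p)=\prod(p-a_\alpha)$ and
\[
H_{\vec k}(p)=\prod_{\alpha,i}\Big(1-\frac{\e_2k_{\alpha i}}{p-a_\alpha-(i-1)\e_1}\Big),\qquad Y_{\vec k}(p)=\frac{A(p)H_{\vec k}(p)}{H_{\vec k}(p-\e_1)} .
\]
Then $\langle Y_{\vec k}(p+\e)+q/Y_{\vec k}(p)\rangle$ is a polynomial in $p$. This is the $qq$-character identity \cite{qq}.
\end{itemize}

The next proposition is known in substance \cite{KT,Pog,FMPR,NPS,MY}. We prove it because we need it for the sum \eqref{Z} itself, with exact normalizations and without a saddle point approximation.

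\begin{proposition}\label{nek}
The limit $\mF_{inst}$ exists in each order in $q$. Let $K$ be expressed through $a$ by inverting \eqref{aq}. Then $\sum\lambda_j=\sum a_j$ and
\begin{equation}\label{matone}
q\p_q\mF_{inst}=\tfrac12\sum_j(\lambda_j^2-a_j^2).
\end{equation}
For real $a_1<\dots<a_N$ and $\hbar=is$, $s>0$, one has $Q_+(a_j)=r_jQ_-(a_j)$ in each order in $q$, where
\begin{equation}\label{r}
r_j=\Big(\frac q{s^{2N}}\Big)^{a_j/\hbar}\prod_{k\ne j}\frac{\Gamma(1-a_{jk}/\hbar)}{\Gamma(1+a_{jk}/\hbar)}\ \exp\Big(\frac1\hbar\frac{\p\mF_{inst}}{\p a_j}\Big).
\end{equation}
\end{proposition}

The coefficients of $K$, $f$ and $h$ are rational in $a$ and $\hbar$, so until the last step of the proof we take these generic.

\paragraph{Existence of the limit.}
Put $n_{\alpha i}=k_{\alpha i}-k_{\alpha,i+1}$. Only finitely many of these matter in a given order in $q$. The sum $V$ is a geometric progression along each row, and $(1-e^{\e_2})V$ telescopes. So $T$ is a signed sum of strings $\sum_{j=0}^{l-1}e^{\chi+\e_2(l'\pm j)}$, where $l$ is a row length, $l'$ is affine in $n$, and $\chi$ is a linear form in $a$ and $\e_1$.

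If $\chi\ne0$, then $\e_2\sum_j\log(\chi+\e_2(l'\pm j))$ is a power series in $\e_2n$ and $\e_2$, by Faulhaber's formula. It vanishes at $n=0$. The exponents with $\chi=0$ can be read from \eqref{Z}: they are $\e_2,2\e_2,\dots,n_{\alpha i}\e_2$ for each $(\alpha,i)$. Hence $Z_{inst}$ is the value at $t=1$, $z_{\alpha i}=((-1)^Nq)^i$ of
\[
Z_t=\sum_n\ \prod_{\alpha,i}\frac{(z_{\alpha i}/\e_2)^{n_{\alpha i}}}{n_{\alpha i}!}\ e^{t\Phi(\e_2n)/\e_2},
\]
where $\Phi$ is a power series with coefficients in $\mathbb C[[\e_2]]$ and $\Phi(0)=0$.

The series $G=\e_2\log Z_t=\sum_{d\neq0}G_dz^d$ satisfies
\[
\p_tG=\Phi(\e_2z\p_z+z\p_zG)\cdot1,\qquad G|_{t=0}=\sum z_{\alpha i}.
\]
The coefficient of $z^d$ on the right is $\e_2^{-1}\Phi(\e_2d)\,G_d$ plus a polynomial over $\mathbb C[[\e_2]]$ in the coefficients of lower degree. By induction, no $G_d$ contains negative powers of $\e_2$. So $\mF_{inst}$ exists. Moreover, for any power series $\Psi$ over $\mathbb C[[\e_2]]$, the average $\langle\Psi(\e_2n)\rangle=\Psi(\e_2z\p_z+z\p_zG)\cdot1$ equals $\Psi(z\p_zG)$ at $\e_2=0$. Thus averages factorize in the limit.

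\paragraph{The Matone relation.}
Let $H=\lim\langle H_{\vec k}\rangle$ and $Y(p)=A(p)H(p)/H(p-\hbar)$. By factorization and the $qq$-character identity, $Y(p)+q/Y(p-\hbar)$ is a monic polynomial $K=A+O(q)$. So $Y$ is the fraction $Y_-$ for this $K$. Summing the residues of $p\,d\log Y$ over $a_j+\hbar\Z$ shows that the present $A$ is the polynomial in \eqref{fact}. It follows that $h=\log H$.

At infinity $h=h_1/p+O(p^{-2})$, with $\hbar h_1=-\lim\e_1\e_2\langle|\vec k|\rangle=q\p_q\mF_{inst}$. Since $\log(Y_-/K)=O(p^{-2N})$, we have $\log(K/A)=-\hbar h_1p^{-2}+O(p^{-3})$. This gives $\sum\lambda_j=\sum a_j$ and \eqref{matone}.

\paragraph{The derivatives in $a$.}
Substituting \eqref{fact} into the definition of $U$ gives the functional equation of \cite{KT},
\[
e^{f(p)+h(p)}=1+e^{u(p)},\qquad e^{u(p)}=\frac{q\,e^{f(p+\hbar)+h(p-\hbar)}}{A(p)A(p+\hbar)} .
\]
Let $d$ be the differential in $(a,q)$. Then $d(f+h)\wedge du=0$, where
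\[
du=\frac{dq}q+\sum_j\Big(\frac1{p-a_j}+\frac1{p+\hbar-a_j}\Big)da_j+df(p+\hbar)+dh(p-\hbar).
\]
Sum the residues of this identity over all levels $n\ge0$. The term $df(p)\wedge df(p+\hbar)$ has no poles there. The term $dh(p)\wedge dh(p-\hbar)$ has all its poles there and is $O(p^{-2})$. The two mixed terms cancel after a shift of $p$. What remains is
\[
dh_1\wedge\frac{dq}q+\sum_jd\beta_j\wedge da_j=0,\qquad\beta_j=f(a_j)-h(a_j-\hbar).
\]
So $q\p_q\beta_j=\p h_1/\p a_j$. As $\beta_j=O(q)$, we get $\hbar\beta_j=\p\mF_{inst}/\p a_j$.

Finally, $e^{f(p)}=\prod_{n\ge1}(Y_+/A)(p+n\hbar)$ and $v_+(p)=\prod_{n\ge1}(Y_+/K)(p+n\hbar)$ in each order in $q$. Since $\sum\lambda_k=\sum a_k$, the product formula for $\Gamma$ gives
\[
\frac{v_+(p)}{\prod_k\Gamma(1+(p-\lambda_k)/\hbar)}=\frac{e^{f(p)}}{\prod_k\Gamma(1+(p-a_k)/\hbar)} .
\]
The same holds with $v_-$, $h(p-\hbar)$ and $-\hbar$ in place of $v_+$, $f(p)$ and $\hbar$. Setting $p=a_j$ in \eqref{Q} yields \eqref{r}. \qed

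\section{Proof of the conjecture}

Fix a point $(K_*,g_*)\in\mR$, let $K_t$ be its path from Lemma \ref{path}, and put
\[
\mC=\{(K_t,t):0\le t\le g_*\}\cup\{(K_*,t):0\le t\le g_*\}.
\]
Constants $C,c$ do not depend on $\hbar$ or on the truncation length $M$, and may change from line to line. We increase $R$ when needed. Note that $|\hbar|<1/R$ on $D_R$.

\subsection{A summability criterion}

We use the Nevanlinna--Sokal theorem \cite{Sokal}: if $\varphi$ is holomorphic in $D_R$ and
\begin{equation}\label{gevrey}
\Big|\varphi(\hbar)-\sum_{k<n}\varphi_k\hbar^k\Big|\le C^{n+1}n!\,|\hbar|^n\qquad\text{for all $n$ and all $\hbar\in D_R$},
\end{equation}
then $\sum\varphi_k\hbar^k$ is Borel summable and its sum is $\varphi$.

Let $\varphi(z,\hbar)$ be holomorphic for $\hbar\in D_R$ and $z$ within distance $c|\hbar|$ of a compact set. We call $\varphi$ \emph{tame} if there are a fixed neighbourhood $\mU$ of that set, numbers $\delta>0$ and $\rho<1$, and bounded holomorphic functions $\varphi^{[M]}$ on $\mU\times\{|\hbar|<\delta/M\}$, $M\ge M_0$, such that
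\begin{equation}\label{tame}
|\varphi^{[M+1]}-\varphi^{[M]}|\le C\rho^M,\qquad|\varphi-\varphi^{[L]}|\le C\rho^L,\qquad L=\Big\lfloor\frac\delta{2|\hbar|}\Big\rfloor .
\end{equation}

\begin{lemma}\label{criterion}
Assume the first inequality in \eqref{tame}. Then the Taylor coefficients of $\varphi^{[M]}$ in $\hbar$ converge to holomorphic functions $\varphi_k$ on $\mU$, one has $\sup|\varphi^{[M]}-\varphi_0|\to0$, and $\varphi^{[L]}$ satisfies \eqref{gevrey}. A tame function satisfies \eqref{gevrey}.
\end{lemma}

\begin{proof}
Put $d_{M_0}=\varphi^{[M_0]}$, $d_M=\varphi^{[M]}-\varphi^{[M-1]}$ for $M>M_0$, and $\tau_M=M|\hbar|/\delta$. By Cauchy's estimate, the $k$-th Taylor term of $d_M$ is at most $C\rho^M\tau_M^k$. This gives convergence of the coefficients. For $M'<M$ we have $|\varphi^{[M]}-\varphi_0|\le C(\rho^{M'}+M'/M)$ by the Schwarz lemma, which gives the second claim.

If $M\le L$, then $\tau_M\le\frac12$, and the terms of $d_M$ with $k\ge n$ add up to at most $2C\rho^M\tau_M^n$. If $M>L$, then $\tau_M>\frac12$, and the terms with $k<n$ add up to at most $2C\rho^M(2\tau_M)^n$. Also $\rho^L\le\rho^L(4\tau_L)^n$. Since $\sum_M\rho^MM^n\le C^{n+1}n!$, the remaining claims follow.
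\end{proof}

All tame functions below have the same $\delta$. A factor $1/|\hbar|$ in \eqref{tame} is $O(L)$ and can be absorbed by increasing $\rho$. So, after decreasing $c$ and $\mU$, tameness is preserved by differentiation in $z$. It is also preserved by composition with functions holomorphic near the values of $\varphi_0$, and by substitution of a tame function $z(\hbar)=z_0+O(\hbar^2)$ with $z_0$ in the compact set.

\subsection{The resolvent bound}

Let $J_M(p)$ be the tridiagonal matrix with diagonal $K(p),K(p+\hbar),\dots,K(p+M\hbar)$ and off-diagonal entries $-g$. Let $Y^{[M]}_\pm$ be the fraction \eqref{cf} terminated at $K(p\pm M\hbar)$. Then $1/Y_+^{[M]}=(J_M^{-1})_{00}$.

In $D_R$ the direction of $\hbar$ can be almost real. The points $p+n\hbar$ then pass very close to the bands and to the turning points, where the recursion \eqref{cf} has no uniform contraction. The next lemma deals with this.

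\begin{lemma}\label{resolvent}
There is $C_0$ with the following property. If $\hbar\neq0$ is small, $\Im\hbar\ge0$, $\dist((K,g),\mC)<|\hbar|$ and $\Im p\ge C_0|\hbar|$, then $\|J_M(p)^{-1}\|\le1/|\hbar|$ for every $M$.
\end{lemma}

\begin{proof}
First let $(K,g)\in\mC$. We construct a Lipschitz function $m$ on the closed upper half-plane such that $|m|\le1$ and
\begin{equation}\label{mult}
\Re\big(m(p)K(p)\big)-2g\,|\Re m(p)|\ \ge\ c\,\min(\Im p,1)\,(1+|p|)^N .
\end{equation}
There are three local choices.
\begin{itemize}
\item Near a point $p_0$ of a band take $m=-i\sgn K'(p_0)$. This works because $K$ is real and $K'(p_0)\ne0$.
\item At any other point, $K(p_0)\notin[-2g,2g]$. Take a constant $m$ of modulus $1$ with $\Re\big(m(K(p_0)\pm2g)\big)>0$ for both signs.
\item Near infinity take $m=\overline K/|K|$.
\end{itemize}
The left side of \eqref{mult} is concave in $m$, so a finite partition of unity glues these choices. The same $m$ works for nearby points of $\mC$, so the constants are uniform on $\mC$.

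Put $p_n=p+n\hbar$ and $m_n=m(p_n)$. For any vector $\xi$,
\[
\Re\sum_nm_n\bar\xi_n(J_M\xi)_n=\sum_n\Re\big(m_nK(p_n)\big)|\xi_n|^2-g\sum_n\Re\big((m_n+\bar m_{n+1})\bar\xi_n\xi_{n+1}\big).
\]
The number $|m_n+\bar m_{n+1}|$ exceeds each of $2|\Re m_n|$ and $2|\Re m_{n+1}|$ by at most $C|\hbar|$. Using $2|\xi_n\xi_{n+1}|\le|\xi_n|^2+|\xi_{n+1}|^2$ and \eqref{mult}, we bound the expression from below by
\[
\sum_n\big(c\min(\Im p_n,1)-C|\hbar|\big)(1+|p_n|)^N|\xi_n|^2 .
\]
A complex perturbation of $(K,g)$ of size $|\hbar|$ only changes $C$. For large $C_0$ and small $|\hbar|$ we get $\|\xi\|\,\|J_M\xi\|\ge|\hbar|\,\|\xi\|^2$.
\end{proof}

\subsection{$A$-periods}

Choose real points $c_0<I_1<c_1<\dots<I_N<c_N$, where the bands are those of $(K_*,g_*)$. Let $\Gamma_j$ be a tall rectangle with vertical sides through $c_{j-1}$ and $c_j$, oriented counterclockwise. Let $\Gamma_j^\pm$ be its upper and lower halves.

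On $\mC$ the roots of $K$ are real, so $|K(c_j+it)|\ge|K(c_j)|$. By Lemma \ref{path}, $|K|>2g$ on all the $\Gamma_j$. By compactness there are $\delta>0$, $\rho<1$ and a neighbourhood $\mU$ of $\mC$ with the following property. For $(K,g)\in\mU$, the minimum $b$ of $|K|$ on the $2\delta$-neighbourhood of the contours is bounded below and satisfies $2|g|\le\rho b$. For $p$ in that neighbourhood,
\begin{equation}\label{contr}
\begin{gathered}
Y\mapsto K(p)-q/Y\ \text{ maps }\ \{|Y|\ge b/2\}\ \text{ into }\ \{|Y|\ge b(1-\rho^2/2)\}\\
\text{and has Lipschitz constant at most }\rho^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{local}
Let $\hbar\in D_R$ and $\dist((K,g),\mC)<|\hbar|$. Let $p$ be within $|\hbar|$ of a contour, with $\pm\Im p\ge0$. Then $Y_\pm$ is holomorphic in all its variables there, $|Y_\pm(p)|\ge b/2$, and $|Y_\pm(p)-Y^{[L]}_\pm(p)|\le C\rho^L$.
\end{lemma}

\begin{proof}
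Complex conjugation, which replaces $\hbar$ by $-\bar\hbar\in D_R$, reduces the claim to $Y_+$. Put $p'=p+L\hbar$. Then
\[
\Im p'\ge LR|\hbar|^2\ge\tfrac14\delta R|\hbar|,
\]
so Lemma \ref{resolvent} applies at $p'$ once $R\geq4C_0/\delta$.

The points $p+n\hbar$, $0\le n\le2L$, lie in the region of \eqref{contr}. So $\det J_L(p')$ is a product of $L+1$ terminated fractions of modulus at least $b/2$. For $M>L$, the resolvent identity at $p'$ gives
\[
\big|(J_M^{-1})_{00}-(J_L^{-1})_{00}\big|=\Big|\frac{g^{L+1}}{\det J_L}\,(J_M^{-1})_{L+1,0}\Big|\le\frac{\rho^{L+1}}{|\hbar|}.
\]
This is small for large $R$. Hence $b/2\le|Y_+^{[M]}(p')|\le C$. Applying \eqref{contr} $L$ times, we get $|Y_+^{[M+L]}(p)|\ge b/2$ and $|Y_+^{[M+L]}(p)-Y_+^{[L]}(p)|\le C\rho^{2L}$. The bounds are locally uniform and independent of $M$, so they pass to the limit, which is holomorphic by Vitali's theorem.
\end{proof}

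The lemma controls $Y_-$ only below the real axis and $Y_+$ only above it. By \eqref{Delta}, $\log(Y_-/Y_+)=\log U(p-\hbar)-\log U(p)$, and the integral of this difference over $\Gamma_j^+$ reduces to its ends. We therefore define a function $a_j(K,g,\hbar)$ by
\begin{equation}\label{aexact}
2\pi i(\lambda_j-a_j)=\int_{\Gamma_j^-}\log\frac{Y_-}K\,dp+\int_{\Gamma_j^+}\log\frac{Y_+}K\,dp+\int_{c_j-\hbar}^{c_j}\log U\,dp-\int_{c_{j-1}-\hbar}^{c_{j-1}}\log U\,dp .
\end{equation}
Every value of $Y_\pm$ used here is covered by Lemma \ref{local}. The logarithms are principal, since $|Y_\pm/K-1|$ and $|U-1|$ are at most $\rho^2$. Define $a^{[M]}$ by the same formula with $Y_\pm^{[M]}$. By \eqref{contr} and Lemma \ref{local}, $a$ is tame near $\mC$.

\paragraph{Expansion in $\hbar$.}
The Taylor coefficients of $Y^{[M]}_\pm$ converge to those of the formal solutions of \eqref{cf} with leading term $y$ on the first sheet. For formal series, the right side of \eqref{aexact} equals $\oint_{A_j}\log(\hat Y/K)\,dp$. So the expansion of $a_j$ is $\Pi_{A_j}/2\pi i$. By Lemma \ref{criterion} and the Nevanlinna--Sokal theorem, $a_j=\mS\Pi_{A_j}/2\pi i$ on $\mC$.

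\paragraph{Expansion in $q$.}
Let $K$ be real. Each Taylor coefficient of \eqref{aexact} at $q=0$ is a sum of integrals of rational functions. For $\Im\hbar>0$ their poles avoid the paths of integration, so the coefficient is holomorphic in this whole half-plane. For small $\hbar$ it equals the corresponding coefficient of $\oint_{\Gamma_j}\log(Y_-/K)\,dp$. Hence the Taylor series of $a_j$ is \eqref{aq}. By analyticity the same holds for complex $K$.

\subsection{The instanton part}

We now solve $a(K,g,\hbar)=a$ for $K$, with $(a,g)$ near $\{a^0\}\times[0,g_*]$. By Lemma \ref{path}, the classical equation has a holomorphic solution $K^0(a,g)$ near this set, with invertible Jacobian. The maps $a^{[M]}$ tend uniformly to the classical map. So for large $M$ they have local inverses $K^{[M]}(a,g,\hbar)$ close to $K^0$, defined on a fixed neighbourhood, and $|K^{[M+1]}-K^{[M]}|\le C\rho^M$.

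The limiting Taylor series of $K^{[M]}$ is the formal inverse of $\Pi_A/2\pi i$, which has no term linear in $\hbar$. Lemma \ref{criterion} gives $K^{[L]}=K^0+O(\hbar^2)$. Hence, if $(a,g)$ is within $c|\hbar|$ of $\{a^0\}\times[0,g_*]$ and $c$ is small, the point $(K^{[L]},g)$ is within $|\hbar|/2$ of $\mC$.

On the ball of radius $|\hbar|/4$ around $K^{[L]}$, the difference $a-a^{[L]}$ and its derivative in $K$ are $O(\rho^L/|\hbar|)$. By the contraction principle, the exact equation has a unique solution $K(a,g,\hbar)$ in this ball, at distance $O(\rho^L)$ from its centre. This solution is holomorphic and tame. Its Taylor series at $g=0$ is the inverse of \eqref{aq}. At $g=g_*$ and $a=a(K_*,g_*,\hbar)=a^0+O(\hbar^2)$, it equals $K_*$ by uniqueness.

By \eqref{matone}, the function
\begin{equation}\label{Fint}
\int_0^{g}\sum_j\big(\lambda_j(a,t,\hbar)^2-a_j^2\big)\frac{dt}t
\end{equation}
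has Taylor series $\mF_{inst}$, so it is the required continuation. The sum under the integral vanishes at $t=0$, and so do its approximants. By the Schwarz lemma, division by $t$ costs at most a factor $C/|\hbar|$. Thus \eqref{Fint} is tame.

Its coefficients in $\hbar$ are holomorphic near $\{a^0\}\times[0,g_*]$. Near $g=0$ they equal the $\mF_k$, because \eqref{aq} and $\Pi_A/2\pi i$ have the same double expansion. This proves parts (i) and (ii) of Theorem \ref{main}.

From now on $(K,g)=(K_*,g_*)$ and $a=a(\hbar)$. We record two consequences.
\begin{itemize}
\item The functions $(\p\mF_{inst}/\p a_j)(a(\hbar),\hbar,q)$ are tame.
\item For small $s>0$, the equality $Q_+(a_j)=r_jQ_-(a_j)$ holds between numbers. Indeed, the $a_j$ are real, being Borel sums of real series in $s^2$ by Theorem \ref{operator}. With the powers $g^{\pm a_j/\hbar}$ removed, both sides are analytic along $[0,q]$ at fixed $a$, and they have the same Taylor series by Proposition \ref{nek}.
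\end{itemize}

\subsection{$B$-periods to all orders}

Let $\hbar=is$, $s\downarrow0$, and denote the right side of \eqref{exact} by $\mF'_j(\hbar)$. Substituting the definition of $\mu$ into \eqref{r} gives
\begin{equation}\label{ratio}
r_j/r_{j+1}=-\exp\big(\mF'_j(\hbar)/\hbar\big).
\end{equation}
We compute the asymptotics of the same ratio from $Q_\pm$. Fix $T_0>0$ such that $|K|\ge4g$ for $\Im p\ge T_0$. There $|Y_+|\ge2g$, as in \eqref{contr}.

\paragraph{The fraction $Y_+$.}
Let $Y^{(n)}$ be the formal solution for $Y_+$ with leading term $|y|\ge g$, truncated below order $\hbar^n$. On compact sets avoiding the branch points, the error $\mathcal E=Y_+-Y^{(n)}$ satisfies
\[
\mathcal E(p)=\frac{q\,\mathcal E(p+\hbar)}{Y_+(p+\hbar)\,Y^{(n)}(p+\hbar)}+O(s^n).
\]
For $\Im p\ge T_0$ the multiplier has modulus at most $\frac14$, so $\mathcal E=O(s^n)$ on compact subsets of that region.

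Now descend along a vertical line ending near $a_j^0$, in the interior of $I_j$. On it $|Y^{(n)}|\ge g-Cs$. As long as $|\mathcal E|\le s$, the multiplier has modulus at most $1+Cs$. There are $O(1/s)$ steps, so for $n\ge3$ induction gives $\mathcal E=O(s^{n-1})$ down to the real axis.

\paragraph{The solutions $Q_\pm$.}
For $\Im p>T_0$ we have $\log v_+=\sum_{n\ge1}\log(Y_+/K)(p+n\hbar)=O(1/s)$. By Stirling's formula, $\varphi=\log Q_+$ is holomorphic and $O(s^{-2})$ on compact subsets of this region. It satisfies
\[
\varphi(p-\hbar)-\varphi(p)=\sum_k\log(p-\lambda_k)-\log g+\log\frac{Y_+(p)}{K(p)},\qquad 0<\arg(p-\lambda_k)<\pi .
\]
By Taylor's formula and Cauchy's estimates, applying the order $n$ truncation of $\hbar\p_p/(e^{-\hbar\p_p}-1)$ to the left side gives $\hbar\varphi'+O(s^{n-2})$. So $d\varphi$ is asymptotic to all orders to the form $dS$ of \eqref{dS}, taken on the second sheet.

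Multiplying the $O(1/s)$ ratios $Q_+(p-\hbar)/Q_+(p)=Y_+(p)/g$ along the two vertical lines, we find that $Q_+(a_j)\ne0$ and
\[
\frac{Q_+(a_j)}{Q_+(a_{j+1})}\sim\exp\int_{a_{j+1}}^{a_j}dS
\]
to all orders. The path lies over the upper half-plane on the second sheet. In the same way $Q_-(a_{j+1})/Q_-(a_j)\sim\exp\int_{a_j}^{a_{j+1}}dS$, over the lower half-plane on the first sheet.

Both branches of $x$ have imaginary part $-\pi(N-j)$ on the $j$-th gap. So they join continuously, and the two paths form the cycle $-B_j$. By \eqref{periods},
\[
r_j/r_{j+1}\sim-\exp(\Pi_{B_j}/\hbar).
\]

\paragraph{Comparison.}
By Section 5.4 and Stirling's formula, $\mF_j'(\hbar)$ has an asymptotic expansion, namely the formal right side of \eqref{exact}. By \eqref{ratio} and continuity in $s$, this expansion equals $\Pi_{B_j}+2\pi il\hbar$ for a fixed integer $l$. Neither it nor $\Pi_{B_j}$ has a term linear in $\hbar$, so $l=0$. This proves \eqref{exact} as an identity of formal series.

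\subsection{Lateral sums}

The formal identity expresses $\Pi_{B_j}$ through three kinds of terms: derivatives of $\mF_{inst}$, the elementary terms of \eqref{pert}, and Stirling series in $a_{jk}/\hbar$. All are evaluated at $a=\Pi_A/2\pi i$. The first two kinds are expansions of tame functions, so both lateral sums return these functions. It remains to sum the Stirling series. It is odd, so we may assume $\omega=a^0_{jk}>0$.

Write $z=a_{jk}(\hbar)/\hbar=-i(\omega/s+\theta)$, where $\theta=O(s)$ is the sum of a Borel summable series. For $\Re z>0$, Binet's formula reads
\[
\mu(z)=\int_0^\infty e^{-zt}\nu(t)\,dt,\qquad\nu(t)=\frac1t\Big(\frac1{e^t-1}-\frac1t+\frac12\Big).
\]
The function $\nu$ is even, with poles at $2\pi i\Z\setminus\{0\}$. Putting $t=i\tau$, we see that our series is the termwise expansion of $\int_0^\infty e^{-\omega\tau/s}e^{-\theta\tau}\,i\nu(i\tau)\,d\tau$.

The Borel transform of $e^{-\theta\tau}-1$ is $\Theta(\zeta,\tau)=\sum_{n\ge1}(-\tau)^n\hat\theta^{*n}(\zeta)/n!$, where $*$ denotes convolution. In a half-strip $|\hat\theta^{*n}(\zeta)|\le C^n|\zeta|^{n-1}e^{C|\zeta|}/(n-1)!$. So $\Theta$ is holomorphic for $\zeta$ in the half-strip and all $\tau$, and $|\Theta|\le Ce^{C(|\zeta|+|\tau|)}$. The Borel transform of our series is
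\[
\frac i\omega\,\nu\Big(\frac{i\zeta}\omega\Big)+\int_0^{\zeta/\omega}i\nu(i\tau)\,\Theta(\zeta-\omega\tau,\tau)\,d\tau .
\]
It continues along either lateral path, with exponential growth: let $\omega\tau$ follow the same path, so that $\zeta-\omega\tau$ stays in the half-strip.

For large $R$, Fubini's and Cauchy's theorems show that the lateral sums are $\int e^{-zt}\nu(t)\,dt$, with $t$ running to $+i\infty$ on the right or on the left of the poles. Rotating these paths to the positive and negative real axes identifies the integrals, by analytic continuation in the half-plane $\Im z<0$, with $\mu(z)$ and $-\mu(-z)$. Their mean is $\frac12(\mu(z)-\mu(-z))$, which is the combination in \eqref{pert}. This proves part (iii) and completes the proof of Theorem \ref{main}. \qed

\section{Conclusion}

For pure $SU(N)$ theory we have shown that the BS periods determine the $\e_2=0$ Nekrasov function exactly, by Borel summation, throughout the real chamber. In the direction considered, the only Stokes jump of the $B$-periods comes from the one-loop Gamma functions. The operator $\cmO$ is given by \eqref{O}, a single formula for all $N$.

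Gutzwiller's quantization conditions for the Toda chain are $r_1=\dots=r_N$ \cite{Gutz,KT}. By \eqref{ratio} and \eqref{exact}, wherever Theorem \ref{main} applies they take the Bohr--Sommerfeld form
\[
\tfrac12(\mS_++\mS_-)\Pi_{B_j}\in2\pi s\,(\Z+\tfrac12),\qquad j=1,\dots,N-1,
\]
with no further corrections.

Theorem \ref{main} concerns real branch points and one direction of summation, up to a common rotation of $\lambda$, $\Lambda$ and $\hbar$. Lemma \ref{resolvent} depends on this reality. In other directions the Borel sums are expected to differ from instanton counting by contributions of dyons, and we prove nothing about them. Theories with matter are also not treated here. With fundamental matter the Baxter equation still has three terms, so it is natural to look there for an analogue of \eqref{mult}.

\end{document}
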